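\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainclly}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{Continuum-wise expansivity and entropy for nilpotent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every continuum-wise expansive nilpotent group of $C^\infty$ diffeomorphisms of a closed manifold has an element with positive topological entropy, and that on a surface such a group is virtually cyclic. In particular, no nilpotent group acts smoothly and expansively on the two-sphere.
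\end{abstract}

\maketitle

\section{Introduction}

Expansive homeomorphisms have been studied since the work of Utz \cite{Ut} in 1950. Two theorems show how restrictive it is to ask that any two orbits separate. The first, due to Fathi \cite{Fa}, says that an expansive homeomorphism of a compact space of positive dimension has positive entropy. Kato \cite{K} proved it under the weaker hypothesis of \emph{continuum-wise expansiveness}. The second, due to Hiraide \cite{Hi} and Lewowicz \cite{Le}, says that an expansive homeomorphism of a closed surface is conjugate to an Anosov or pseudo-Anosov map. So there is none on the sphere, the projective plane or the Klein bottle.

For flows, Arbieto, Cordeiro and Pacifico \cite{ACP} obtained the continuum-wise version of the first theorem. Their method, which goes back to Kato, follows continua instead of pairs of points. A continuum of definite size becomes large in bounded time. It can then be cut into two continua of definite size, and the operation can be repeated forever.

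For larger groups, both theorems have been pursued mainly in the commutative and nilpotent cases, since they fail for solvable groups (Example \ref{ex-affine}). Ward asked whether a nilpotent group can act expansively on the circle. The answer is negative, and Mai, Shi and Wang extended it to Peano continua with a free dendrite; see the introduction of \cite{SWXX} for this history. Liang, Shi, Xie and Xu \cite{LSXX} excluded all Suslinian continua, for groups of subexponential growth. These spaces are all one-dimensional. In any dimension, Rego and Arbieto \cite{RA} proved that expansive actions have positive \emph{geometric} entropy, a quantity which uses all the elements of the group at once. Two questions are left by these works.
\begin{enumerate}
\item[(Q1)] Must an expansive nilpotent group have an element with positive topological entropy?
\item[(Q2)] Which nilpotent groups act expansively on surfaces? In particular, does Ward's question have a negative answer on the two-sphere?
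\end{enumerate}
Neither reduces formally to the cyclic case, because an expansive group need not contain an expansive element.

Our purpose is to answer both questions for smooth actions; to our knowledge they were open even for smooth actions of $\ZZ^2$. We also show that (Q1) has a negative answer on general compact spaces. We do not settle either question for merely continuous actions on manifolds.

In what follows \emph{smooth} means $C^\infty$, manifolds are connected and of positive dimension, and a group acting on a space is identified with its image. A \emph{continuum} is a compact connected set, called \emph{non-degenerate} if it is not a point. The set of points fixed by all elements of a group $N$ is $\Fix(N)$. It is closed, and it is invariant under any group that normalizes $N$.

\begin{defi}
A group $G$ of homeomorphisms of a compact metric space $X$ is \emph{$cw$-expansive}, with constant $c>0$, if every non-degenerate continuum $A\subset X$ satisfies $\diam gA>c$ for some $g\in G$. It is \emph{expansive} if the same holds for every two-point set $A$.
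\end{defi}

Expansive groups are $cw$-expansive. Our results are the following.

\begin{maintheorem}\label{thA}
Let $G$ be a $cw$-expansive nilpotent group of smooth diffeomorphisms of a closed manifold. Then some element of $G$ has positive topological entropy. If $G$ is finitely generated, then every finite generating set contains such an element.
\end{maintheorem}

\begin{maintheorem}\label{thB}
Let $G$ be a $cw$-expansive nilpotent group of smooth diffeomorphisms of a closed surface. Then $G$ has a subgroup of finite index generated by a single $cw$-expansive diffeomorphism. If $G$ is expansive, this diffeomorphism is topologically conjugate to an Anosov or pseudo-Anosov map.
\end{maintheorem}

\begin{mainclly}\label{corC}
No nilpotent group acts smoothly and expansively on the two-sphere, the projective plane, the Klein bottle or the closed three-ball.
\end{mainclly}

\begin{remark}
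The group is not assumed to be finitely generated, to be transitive or to preserve a measure. By Lemma \ref{l-index}, Theorem \ref{thB} and Corollary \ref{corC} also hold for virtually nilpotent groups.
\end{remark}

The method of \cite{K,ACP} enters twice. In Theorem \ref{thA} we cut a curve repeatedly and compare the number of pieces with the growth of the group, as is done in \cite{LSXX}. Yomdin's reparametrization technique \cite{Y} then attributes the resulting length to one generator. In Theorem \ref{thB}, the fact that commuting maps have rank one along a homoclinic class is classical; see Palis and Yoccoz \cite{PY} and, for measures, Katok \cite{Ka2}. The new point is the passage from this invariant set to the whole surface. We achieve it by following a continuum in the boundary of a complementary domain.

The text has the following plan. Section \ref{s-basic} contains the basic properties of $cw$-expansive groups, and Section \ref{s-ex} gives examples concerning the hypotheses. In Section \ref{s-man} we study how a group acts on the stable and unstable manifolds of one of its elements. Theorem \ref{thA} is proved in Section \ref{s-ent} and Theorem \ref{thB} in Section \ref{s-surf}.

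\section{Basic properties of $cw$-expansive actions}\label{s-basic}

In this section $G$ is a $cw$-expansive group of homeomorphisms of a compact metric space $X$, with constant $c$.

\begin{lemma}\label{l-index}
Every subgroup $H$ of finite index in $G$ is $cw$-expansive. It is expansive if $G$ is.
\end{lemma}

\begin{proof}
Write $G=t_1H\cup\dots\cup t_kH$. Choose $c'>0$ such that $\diam A\le c'$ implies $\diam t_iA\le c$ for all $i$. If $\diam t_ihA>c$, then $\diam hA>c'$.
\end{proof}

\begin{lemma}\label{l-finite}
There is a finite set $E\subset G$ such that every continuum $A$ with $\diam A\geq c/2$ satisfies $\diam eA>c$ for some $e\in E$.
\end{lemma}

\begin{proof}
The continua of diameter at least $c/2$ form a compact space in the Hausdorff metric. It is covered by the open sets $\{A;\ \diam gA>c\}$, $g\in G$.
\end{proof}

We write $E^m$ for the set of products of $m$ elements of $E$, and $\len$ for the length of a path.

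\begin{thm}\label{t-doubling}
If the image of a path $\gamma:[0,1]\to X$ has diameter at least $c/2$, then
$$\sum_{g\in E^m}\len(g\gamma)\ \geq\ 2^m\,\frac c2\qquad\text{for all } m\geq 0.$$
\end{thm}

\begin{proof}
We construct by induction $2^m$ closed intervals $I\subset[0,1]$ with disjoint interiors, and elements $g_I\in E^m$, such that $\diam g_I\gamma(I)\geq c/2$. For $m=0$ take $I=[0,1]$.

Given $I$ and $g_I$, Lemma \ref{l-finite} provides $e\in E$ and $s<t$ in $I$ such that $g=eg_I$ satisfies $d(g\gamma(s),g\gamma(t))>c$. Pick $u\in(s,t)$ with $d(g\gamma(s),g\gamma(u))=c/2$. Then $d(g\gamma(u),g\gamma(t))>c/2$, so we may replace $I$ by $[s,u]$ and $[u,t]$, both with the element $g$. This completes the induction.

Finally, $\sum_{g\in E^m}\len(g\gamma)\geq\sum_I\len(g_I\gamma|_I)\geq 2^mc/2$.
\end{proof}

For a single map we shall use two results of Kato \cite[Sections 2 and 4]{K}. Their counterparts for flows are in \cite[Section 6]{ACP}.

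\begin{thm}[Kato]\label{t-kato}
Let $f$ be a $cw$-expansive homeomorphism of a compact metric space containing a non-degenerate continuum $B$. Then:
\begin{enumerate}
\item[(a)] there is $\delta>0$ such that either $\diam f^nB\geq\delta$ for all large $n$, or $\diam f^{-n}B\geq\delta$ for all large $n$;
\item[(b)] $f$ has positive topological entropy.
\end{enumerate}
\end{thm}

\section{Examples}\label{s-ex}

The first two examples are standard.

\begin{example}\label{ex-affine}
The maps $z\mapsto 2z$, $z\mapsto z+1$ and $z\mapsto z+i$ generate a metabelian group of M\"obius transformations of the Riemann sphere. It is expansive. Indeed, two points of $\mathbb C$ can be moved to Euclidean distance at least $1$ by a dilation, and then one of them can be translated into the unit square. The translation alone separates a point of $\mathbb C$ from $\infty$. All the elements have zero entropy. So ``nilpotent'' cannot be replaced by ``solvable'' in any of our results.
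\end{example}

\begin{example}
Two independent units of a totally real cubic field generate an expansive group of automorphisms of $\TT^3$ isomorphic to $\ZZ^2$. So Theorem \ref{thB} does not extend to dimension three.
\end{example}

The next construction writes a hyperbolic orbit along a line of irrational slope. It gives the negative answer to (Q1) on general spaces.

\begin{thm}
There is an expansive action of $\ZZ^2$ on a compact metric space containing a two-torus, all of whose elements have zero topological entropy.
\end{thm}

\begin{proof}
Let $\alpha$ be irrational and let $A$ be a hyperbolic automorphism of $\TT^2$. Let $\Omega$ be the set of functions $\omega:\ZZ\to\ZZ$ such that $|\omega(n)-\omega(m)-\alpha(n-m)|\le1$ for all $n,m$. Add an isolated point $*$ to $\TT^2$. For $\omega\in\Omega$ and $y\in\TT^2$, let $x_{\omega,y}\in(\TT^2\cup\{*\})^{\ZZ^2}$ take the value $A^ny$ at $(n,\omega(n))$, for each $n$, and the value $*$ elsewhere. Let $X$ consist of these configurations and of the constant configuration $x_*$ with value $*$.

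The set $X$ is invariant under the shift action. It is closed, because $\Omega$ is closed and $x_{\omega,y}\to x_*$ as $|\omega(0)|\to\infty$. Each $\omega$ gives an embedded torus. Two configurations that are close enough at every site have the same support, and then they coincide because $A$ is expansive. Hence the action is expansive.

If $(a,b)\ne(0,0)$, then $b-\alpha a\neq0$. So every orbit of the shift by $(a,b)$ converges to $x_*$. The only invariant probability of this map is the Dirac mass at $x_*$, and its entropy is zero by the variational principle.
\end{proof}

\section{Stable and unstable manifolds}\label{s-man}

In this section $S$ is a closed surface, smoothly embedded in some $\RR^D$, and all diffeomorphisms are smooth. Expansiveness plays no role here. We begin with periodic points, where the argument is of the type used in \cite{PY}.

\begin{lemma}\label{l-saddle}
Let $p$ be a hyperbolic saddle fixed point of a diffeomorphism $f$ of $S$, having a transverse homoclinic point, and let $W=W^s(p)\cup W^u(p)$. Let $H$ be a group of diffeomorphisms containing $f$. Suppose that there is an $H$-invariant set $F\supset W$ on which $hf=fh$ for all $h\in H$. Then $H$ has a subgroup $H'$ of finite index which preserves $W$, and whose restrictions to $W$ form an infinite cyclic group.
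\end{lemma}

\begin{proof}
Let $h\in H$. Then $hp$ is fixed by $f$. Differentiating $hf=fh$ along the two curves of $W$ through $p$, we see that $Df(hp)$ has the same eigenvalues as $Df(p)$. The fixed points of $f$ with these eigenvalues form a compact set of isolated points, hence a finite set. So the stabilizer of $p$ has finite index in $H$.

By Sternberg's linearization theorem in dimension one, there are smooth parametrizations $\iota^u:\RR\to W^u(p)$ and $\iota^s:\RR\to W^s(p)$ such that $f\iota^u(t)=\iota^u(\lambda t)$ and $f\iota^s(t)=\iota^s(\lambda' t)$. Suppose that $hp=p$. Since $f^{-n}h=hf^{-n}$ on $W$, the map $h$ sends $W^u(p)$ into itself, and it sends a neighborhood of $p$ in the local unstable manifold into the local unstable manifold. So $\hat h=(\iota^u)^{-1}h\iota^u$ is differentiable at $0$, and
$$\hat h(t)=\lambda^n\hat h(\lambda^{-n}t)\longrightarrow \hat h'(0)\,t .$$
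Thus $h$ is linear on $W^u(p)$, with a multiplier $\rho^u(h)\ne0$. Likewise it is linear on $W^s(p)$, with a multiplier $\rho^s(h)\neq0$. Let $H'$ be the subgroup of finite index where both multipliers are positive. Its restriction to $W$ is isomorphic to
$$L=\{(\log\rho^u(h),\log\rho^s(h));\ h\in H'\}\subset\RR^2 .$$

The set $T=\{(a,b)\in\RR^2;\ \iota^u(a)=\iota^s(b)\}$ is invariant under the maps $(a,b)\mapsto(\rho^u(h)a,\rho^s(h)b)$. The homoclinic point gives $(a_0,b_0)\in T$ with $a_0b_0\neq0$. By transversality, $(a_0,b_0)$ and $(0,0)$ are isolated in $T$. The first fact shows that $L$ is discrete. The second shows that no vector of $L$ has two negative coordinates, for otherwise the iterates of $(a_0,b_0)$ would converge to $(0,0)$. A lattice of rank two does contain such a vector, so $L$ is cyclic. It is infinite because $f^2\in H'$.
\end{proof}

Now let $\mu$ be an ergodic measure of a diffeomorphism $f$ of $S$, with positive entropy. By Ruelle's inequality its Lyapunov exponents satisfy $\lambda^s<0<\lambda^u$. We recall three facts from Pesin theory \cite{BP,LY}. Each statement on unstable manifolds has a version for stable manifolds, obtained by replacing $f$ with $f^{-1}$.

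\begin{enumerate}
\item[(P1)] Almost all of $S$ is covered by countably many compact sets, the \emph{Pesin blocks}. On each block the local stable and unstable manifolds are transverse arcs of uniform size and bounded curvature, and they vary continuously in the $C^1$ topology.
\item[(P2)] For almost every $x$, the set $W^u(x)$ of points $y$ such that $|f^{-n}y-f^{-n}x|$ tends to zero exponentially is an injectively immersed line. If $J\subset W^u(x)$ is an arc with endpoints $y\neq y'$, then both $\len(f^{-n}J)$ and $|f^{-n}y-f^{-n}y'|$ are equal to $e^{-\lambda^un+o(n)}$. Moreover, for infinitely many $n$ the arc $f^{-n}J$ lies in the local unstable manifold of a point of one fixed block.
\item[(P3)] The conditional measures of $\mu$ on unstable manifolds have no atoms.
\end{enumerate}

In any subset of a line, only countably many points are isolated from one side. So (P3) has the following consequence: if $P$ is measurable, then for almost every $x\in P$ the set $P\cap W^u(x)$ accumulates at $x$ from both sides along $W^u(x)$.

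In the next two statements, $H$ is a nilpotent group of diffeomorphisms of $S$ containing $f$. We let $N$ be a normal subgroup of $H$, put $F=\Fix(N)$, and assume that $\mu(F)=1$. The upper central series of $H$ is $\{1\}=Z_0\subset Z_1\subset\dots\subset Z_\ell=H$.

\begin{lemma}\label{l-arc}
Let $x\in F$ satisfy \emph{(P2)}. Every arc $J\subset W^u(x)$ with endpoints in $F$ is contained in $F$. The same holds for $W^s(x)$.
\end{lemma}

\begin{proof}
We prove by induction that $N_i=N\cap Z_i$ fixes $J$ pointwise. This is clear for $i=0$. Suppose that $J\subset\Fix(N_{i-1})$, and let $k\in N_i$ and $y\in J$. The set $\Fix(N_{i-1})$ is $H$-invariant and $[k,f]\in N_{i-1}$. So $k$ and $f$ commute on this set, and
\begin{equation}\label{e-comm}
f^{-n}ky=kf^{-n}y\qquad\text{for all }n .
\end{equation}
Since $k$ is Lipschitz and fixes the orbit of $x$, it follows that $ky\in W^u(x)$.

Let $\sigma_n:[0,l_n]\to S$ parametrize $f^{-n}J$ by arc length. For infinitely many $n$, the second derivatives of $\sigma_n$ are bounded by one constant. For these $n$ the functions $k\sigma_n-\sigma_n:[0,l_n]\to\RR^D$ also have uniformly bounded second derivatives. They vanish at $0$ and at $l_n$, because $F$ is $f$-invariant. Hence they are bounded by $Cl_n^2$, and \eqref{e-comm} gives
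$$|f^{-n}ky-f^{-n}y|\le Cl_n^2=e^{-2\lambda^un+o(n)}$$
for infinitely many $n$. By (P2), two distinct points of $W^u(x)$ cannot approach each other at this rate. Therefore $ky=y$.
\end{proof}

\begin{thm}\label{t-disc}
There is a set of positive measure each of whose points lies in the interior of arbitrarily small closed discs with boundary contained in $F$.
\end{thm}

\begin{proof}
For almost every $x$, the set $F$ meets $W^u(x)$ and $W^s(x)$ on both sides of $x$. By Lemma \ref{l-arc}, $F$ then contains the arcs $W^u_\rho(x)$ and $W^s_\rho(x)$ of radius $\rho$ around $x$, for some $\rho>0$. Hence there is a subset $P$ of a Pesin block, with $\mu(P)>0$, on which one value of $\rho$ works.

For almost every $x\in P$, there are points $y^\pm\in P\cap W^u_\rho(x)$ and $z^\pm\in P\cap W^s_\rho(x)$, on opposite sides of $x$ and as close to $x$ as we like. Take a chart in which the local unstable and stable manifolds of $x$ are the horizontal and vertical axes. By (P1), near $x$ the curves $W^s_\rho(y^\pm)$ are almost vertical graphs. They do not meet the vertical axis, since stable manifolds are disjoint or equal and are injectively immersed. So they pass on opposite sides of $x$. In the same way, the curves $W^u_\rho(z^\pm)$ are almost horizontal graphs passing above and below $x$. These four curves lie in $F$, and they bound a small quadrilateral with $x$ in its interior.
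\end{proof}

\section{Entropy for nilpotent actions}\label{s-ent}

In this section we show that a nilpotent group whose generators have zero entropy stretches curves subexponentially. We first record a known property of nilpotent groups.

\begin{lemma}\label{l-words}
Let $G$ be a nilpotent group with a finite symmetric generating set $\Sigma$ and word length $|\cdot|$. There are $k$ and $C_0$ such that every $g\in G$ can be written as
$$g=s_1^{a_1}\cdots s_k^{a_k},\qquad s_i\in\Sigma,\quad a_i\geq0,\quad a_1+\dots+a_k\le C_0|g| .$$
\end{lemma}

\begin{proof}
We argue by induction on the nilpotency class $\ell$, the abelian case being clear. The last non-trivial term $\Gamma$ of the lower central series is central. It is generated by the finitely many commutators $u=[s_1,\dots,s_\ell]$ with $s_i\in\Sigma$, and
\begin{equation}\label{e-multi}
[s_1^{b_1},\dots,s_\ell^{b_\ell}]=u^{b_1\cdots b_\ell}.
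\end{equation}
By induction, $g=wv$, where $w$ has the required form and $v\in\Gamma$. Then $|v|=O(|g|)$. The distortion of $\Gamma$ in $G$ is at most polynomial of degree $\ell$ \cite{Ba,O}. So $v=\prod_u u^{n_u}$ with $|n_u|<R^\ell$, for an integer $R=O(|g|)$. Expand $|n_u|$ in base $R$. By \eqref{e-multi}, $u^{n_u}$ is a product of $\ell$ commutators whose exponents satisfy $|b_i|\le R$. Each of them is a product of a bounded number of powers of generators, with exponents at most $R$.
\end{proof}

Let $M\subset\RR^D$ be a closed smooth manifold, with the Euclidean distance. We call a smooth curve $\sigma:[0,1]\to\RR^D$ \emph{$(r,\epsilon)$-small} if $\|\sigma^{(j)}\|_\infty\le\epsilon$ for $1\le j\le r$. For an interval $I\subset[0,1]$, we denote by $\sigma_I$ the restriction of $\sigma$ to $I$, affinely reparametrized by $[0,1]$. If the first $r$ derivatives of $\sigma$ are bounded by $K\epsilon$, then cutting $[0,1]$ into $\lceil K\rceil$ equal parts produces $(r,\epsilon)$-small curves.

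The next lemma is the one-dimensional case of Yomdin's lemma \cite{Y}. We include its proof, which is short in this case.

\begin{lemma}\label{l-yomdin}
For each $r\ge1$ there is $C_r=C_r(D)$ with the following property. Let $L\ge1$, and let $\varphi:\RR^D\to\RR^D$ be smooth with $\epsilon^{j-1}\|D^j\varphi\|_\infty\le L$ for $1\le j\le r$. If $\sigma$ is $(r,\epsilon)$-small and $y\in\RR^D$, then the set $\{t;\ |\varphi\sigma(t)-y|\le\epsilon\}$ is covered by at most $C_rL^{1/r}$ intervals $I$ such that $(\varphi\sigma)_I$ is $(r,\epsilon)$-small.
\end{lemma}

\begin{proof}
After rescaling and translating, we may assume that $\epsilon=1$ and $y=0$. By the chain rule, $\|(\varphi\sigma)^{(r)}\|_\infty\le KL$ with $K=K(r,D)\geq1$. Cut $[0,1]$ into $\lceil(KL)^{1/r}\rceil$ equal parts, and let $\tau$ be one of the reparametrized pieces of $\varphi\sigma$. Then $\|\tau^{(r)}\|_\infty\le1$.

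Let $Q$ be the Taylor polynomial of order $r-1$ of $\tau$ at $0$. The derivatives of $\tau-Q$ of orders $0,\dots,r$ are bounded by $1$. So $\{|\tau|\le1\}$ is contained in $\{|Q|\le2\}$, which is a union of at most $2r$ intervals. For each such interval $I$, the polynomial $Q_I$ is bounded by $2$ on $[0,1]$. By the equivalence of norms, its derivatives are bounded by some $K'=K'(r,D)$. Thus the first $r$ derivatives of $\tau_I$ are bounded by $K'+1$, and it suffices to cut $I$ into $\lceil K'+1\rceil$ equal parts.
\end{proof}

\begin{thm}\label{t-length}
Let $G$ be a nilpotent group of smooth diffeomorphisms of $M$, generated by a finite symmetric set $\Sigma$ of elements with zero topological entropy. For every smooth curve $\gamma:[0,1]\to M$ and every $\theta>0$, there is $C>0$ such that $\len(g\gamma)\le Ce^{\theta|g|}$ for all $g\in G$.
\end{thm}

\begin{proof}
Let $k$ and $C_0$ be given by Lemma \ref{l-words}, and put $\eta=\theta/(2C_0)$. Extend each $s\in\Sigma$ to a compactly supported smooth map $\tilde s:\RR^D\to\RR^D$, and let $\Lambda\geq1$ bound all the norms $\|D\tilde s\|_\infty$. Choose successively $r$, $q$ and $\epsilon\in(0,1]$ so that
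$$\Lambda^{1/r}\le e^{\eta/2},\qquad C_r\le e^{q\eta/2},\qquad \epsilon^{j-1}\|D^j(\tilde s^{\,q})\|_\infty\le\Lambda^q\quad(1\le j\le r,\ s\in\Sigma).$$
Lemma \ref{l-yomdin} then applies to each $\tilde s^{\,q}$ and gives at most $e^{q\eta}$ intervals. In the rest of the proof, ``small'' means $(r,\epsilon)$-small.

We claim that there is $C_1$ with the following property. For every $s\in\Sigma$, every $a\ge0$ and every small curve $\sigma$ in $M$, the interval $[0,1]$ is covered by at most $C_1e^{2\eta a}$ intervals $I$ such that $(s^a\sigma)_I$ is small.

Write $a=nq+b$ with $0\le b<q$. Since $s^q$ has zero entropy, it has an $(n+1,\epsilon)$-spanning set $Y\subset M$ with at most $C_2e^{q\eta n}$ points, where $C_2$ does not depend on $n$ or $s$. For $y\in Y$, apply Lemma \ref{l-yomdin} $n$ times, with the points $s^qy,\dots,s^{nq}y$. It shows that the set
$$\{t;\ |s^{jq}\sigma(t)-s^{jq}y|\le\epsilon\ \text{ for }0\le j\le n\}$$
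is covered by at most $e^{q\eta n}$ intervals $I$ such that $(s^{nq}\sigma)_I$ is small. As $y$ ranges over $Y$, these sets cover $[0,1]$. The remaining factor $s^b$ belongs to a finite set of maps, so it requires only a bounded number of further cuts. This proves the claim.

Now cut $\gamma$ into $C_3$ small curves. Write $g=s_1^{a_1}\cdots s_k^{a_k}$ as in Lemma \ref{l-words}, and apply the claim $k$ times. We find that $g\gamma$ is covered by at most $C_3C_1^ke^{2\eta C_0|g|}$ small curves. Each of them has length at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Decreasing the constant $c$, we may take a smooth curve $\gamma$ in $M$ of diameter at least $c/2$. Let $E$ be given by Lemma \ref{l-finite}. Let $G_0\subset G$ be any finitely generated subgroup containing $E$; if $G$ is finitely generated, we take $G_0=G$.

Suppose that $G_0$ has a finite generating set whose elements have zero entropy. Adding their inverses, we may assume that it is symmetric. The elements of $E^m$ have word length at most $C_4m$, for some $C_4$. Since $G_0$ has polynomial growth \cite{Ba}, the cardinality of $E^m$ is bounded by a polynomial in $m$. Theorems \ref{t-doubling} and \ref{t-length} give, for every $\theta>0$,
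$$2^m\,\frac c2\ \le\ \sum_{g\in E^m}\len(g\gamma)\ \le\ \#E^m\cdot Ce^{\theta C_4m}\qquad\text{for all }m .$$
This is impossible when $\theta C_4<\log2$.
\end{proof}

\section{$cw$-expansive actions on surfaces}\label{s-surf}

Two more lemmas are needed for Theorem \ref{thB}. We write $\{1\}=Z_0\subset\dots\subset Z_\ell=G$ for the upper central series of a nilpotent group $G$.

\begin{lemma}\label{l-exponent}
Let $T$ be a normal subgroup of a nilpotent group $G$, of finite exponent $e$. If $[g,h]\in T$, then $g$ commutes with $h^{e^\ell}$.
\end{lemma}

\begin{proof}
Put $T_j=T\cap Z_j$. If $[g,h]\in T_j$, then $[g,h]$ is central modulo $T_{j-1}$. So $[g,h^e]\equiv[g,h]^e=1$ modulo $T_{j-1}$. Apply this for $j=\ell,\dots,1$.
\end{proof}

\begin{lemma}\label{l-rank}
Let $G$ be a nilpotent group of smooth diffeomorphisms of a closed surface, containing an element with positive topological entropy. Then there are a subgroup $H$ of finite index in $G$ and a normal subgroup $N$ of $H$ such that $H/N\cong\ZZ$ and $\Fix(N)$ contains an arc.
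\end{lemma}

\begin{proof}
By Katok's theorem \cite{Ka1}, a smooth surface diffeomorphism with positive entropy has a power with a hyperbolic saddle fixed point and a transverse homoclinic point. Let $f\in G$ be such a power, let $p$ be the fixed point, and put $W=W^s(p)\cup W^u(p)$.

Call an index $i$ \emph{good} if there is a normal subgroup $K$ of $G$, contained in $Z_i$, such that $K$ fixes $W$ pointwise and $Z_i/K$ has finite exponent. The index $0$ is good. The index $\ell$ is not, since no positive power of $f$ is the identity on $W$. Let $i$ be the largest good index and let $K$ be a corresponding subgroup. The set $F=\Fix(K)$ is $G$-invariant and contains $W$.

We have $[G,Z_{i+1}]\subset Z_i$. Lemma \ref{l-exponent}, applied in $G/K$ to $T=Z_i/K$, gives $m\geq1$ such that, for all $z\in Z_{i+1}$ and $g\in G$,
\begin{equation}\label{e-F}
zf^m=f^mz\quad\text{and}\quad gz^m=z^mg\qquad\text{on }F .
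\end{equation}
By the first identity, Lemma \ref{l-saddle} applies to $f^m$ and to the group $H_1$ generated by $Z_{i+1}$ and $f^m$. It provides a subgroup $H_1'$ of finite index whose restriction to $W$ is infinite cyclic. Choose $e\geq1$ such that $h^e\in H_1'$ for all $h\in H_1$.

The elements $z^e$, with $z\in Z_{i+1}$, generate a normal subgroup of $G$, and the quotient of $Z_{i+1}$ by this subgroup has finite exponent. Since $i+1$ is not good, some $z^e$ is not the identity on $W$. The restrictions of $z^e$ and $f^{me}$ to $W$ are then non-trivial elements of one infinite cyclic group. Hence there are $a\in m\ZZ$ and $b\geq1$ such that $f'=z^a$ coincides with $f^b$ on $W$.

The set $W$ contains two transverse curves through $p$, so $Df'(p)=Df^b(p)$. Thus $p$ is a hyperbolic saddle of $f'$. The curve $W^u(p)$ is $f'$-invariant, and its points converge to $p$ under backward iteration of $f'$. So it is the unstable manifold of $p$ for $f'$. The same holds for $W^s(p)$, and therefore $f'$ has a transverse homoclinic point.

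By the second identity in \eqref{e-F}, every element of $G$ commutes with $f'$ on $F$. So Lemma \ref{l-saddle} applies to $f'$ and $G$. Let $H$ be the subgroup it provides, and let $N$ be the kernel of the restriction of $H$ to $W$.
\end{proof}

We now outline the proof of Theorem \ref{thB}. By Theorem \ref{thA} and Lemma \ref{l-rank}, the group acts essentially through one map $f$ on a closed set $F$. We must show that $F$ is the whole surface. If it is not, we take a continuum in the boundary of a complementary domain $V$. Its iterates are eventually all large, so the iterates of $V$ are large too. The set on which the continuum accumulates carries positive entropy. But near a typical point of that set, Theorem \ref{t-disc} provides tiny closed curves in $F$, and these leave no room for a large iterate of $V$.

\begin{proof}[Proof of Theorem \ref{thB}]
Let $S$ be the surface. By Theorem \ref{thA}, we can take $H$ and $N$ as in Lemma \ref{l-rank}. Put $F=\Fix(N)$, and let $f\in H$ project to a generator of $H/N$. By Lemma \ref{l-index}, $H$ is $cw$-expansive. Every element of $H$ acts on the invariant set $F$ as a power of $f$. Hence $f|_F$ is a $cw$-expansive homeomorphism.

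Suppose that $F\neq S$, and let $V$ be a connected component of $S\setminus F$. It is open, and $\partial V\subset F$. We claim that $\partial V$ contains a non-degenerate continuum $B$. If $V$ is dense, then $\partial V\supset F$ contains an arc. Otherwise $\partial V$ separates $S$. It is then a compact set of positive dimension, and such a set contains a non-degenerate continuum.

By Theorem \ref{t-kato}(a), after replacing $f$ by $f^{-1}$ if necessary, there are $\delta>0$ and $n_0$ such that $\diam f^nB\geq\delta$ for all $n\geq n_0$. Since $B\subset\overline V$, we also have
\begin{equation}\label{e-large}
\diam f^nV\geq\delta\qquad\text{for all }n\geq n_0 .
\end{equation}
Consider the compact $f$-invariant set
$$\Lambda=\bigcap_{m\geq n_0}\overline{\bigcup_{n\geq m}f^nB}\ \subset F .$$
It contains a Hausdorff limit of the continua $f^nB$, which is a continuum of diameter at least $\delta$. By Theorem \ref{t-kato}(b), $f|_\Lambda$ has positive entropy. By the variational principle, $\Lambda$ carries an ergodic measure $\mu$ of positive entropy.

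Apply Theorem \ref{t-disc} to $H$, $N$, $f$ and $\mu$. It gives a point $x\in\Lambda$ and a closed disc $\Delta$ such that
$$x\in\operatorname{int}\Delta,\qquad \partial\Delta\subset F,\qquad \diam\Delta<\delta .$$
By the definition of $\Lambda$, some $f^nB$ with $n\geq n_0$ meets $\operatorname{int}\Delta$. Hence $f^nV$ meets $\operatorname{int}\Delta$. But $f^nV$ is connected and disjoint from $F$, so it is contained in $\Delta$. This contradicts \eqref{e-large}.

Therefore $F=S$. This means that $N$ is trivial and that $H$ is generated by $f$. If $G$ is expansive, then $f$ is expansive by Lemma \ref{l-index}, and the theorem of Hiraide and Lewowicz \cite{Hi,Le} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By Theorem \ref{thB} and Lemma \ref{l-index}, a smooth expansive nilpotent action on one of the three surfaces would contain an expansive diffeomorphism. These surfaces have none \cite{Hi}. A smooth expansive action on the closed three-ball restricts to a smooth expansive action on its boundary sphere.
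\end{proof}

\end{document}
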